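\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\btheta}{\bm\theta}
\newcommand{\be}{\bm e}
\newcommand{\E}{\mathbb E}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\CSM}{\text{CSM}}
\newcommand{\CPP}{\text{CPP}}
\newcommand{\ECSM}{\text{ECSM}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}

\title{Blind Beamforming for Intelligent Reflecting Surface: A Short Proof of the Quadratic Boost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Ren \emph{et al.} that the conditional sample mean (CSM) method, using only received power measurements, makes the signal-to-noise ratio (SNR) grow quadratically in the number $N$ of elements of an intelligent reflecting surface (IRS). The original proof takes $\Omega(N^2(\log N)^3)$ random samples and shows that all the phase shifts are likely to agree with a reference solution. We instead bound the expected loss of each element and add up the losses. This takes one fourth moment and the variance of a sample mean, with no concentration inequality, truncation, or union bound. It also proves more: a constant times $N^2$ samples suffice, and the best phase shift of an element need not be separated from the second best. The same estimates apply to the enhanced CSM method.
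\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{T}{he central guarantee} of blind beamforming is that an intelligent reflecting surface (IRS) with $N$ reflective elements can boost the signal-to-noise ratio (SNR) by a factor of order $N^2$ without channel estimation. It is due to Ren \emph{et al.} \cite[Theorem~2]{Ren}. Their conditional sample mean (CSM) method tries $T$ random configurations, and then gives each element the phase shift under which the average received power was highest. They prove the quadratic boost for $K\ge3$ phase shift choices and $T=\Omega(N^2(\log N)^3)$. This work aims at a proof that is about as simple as the method.

The proof in \cite{Ren} shows that CSM is likely to reproduce exactly the closest point projection (CPP), a solution computed from the true channels. Exact recovery has three costs:
\begin{enumerate}
\item The best phase shift of every element must be told apart from the second best, so the smallest gap between them has to stay away from zero.
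\item All $NK$ sample means must be accurate at once, which calls for a union bound and for tail estimates.
\item To obtain these estimates, the received power is split into signal, noise, and cross terms. The signal term is truncated by means of a sub-Gaussian bound, and four error events are controlled separately.
\end{enumerate}

Configuring a surface from the statistics of the received power goes back to RFocus \cite{RFocus}. Since \cite{Ren}, CSM has been extended to multiple surfaces \cite{XuMulti} and to multiple receivers \cite{XuCover}, under sample size conditions that keep the cubed logarithm. The analysis of fading channels in \cite[Proposition~1]{LaiAdaptive} also proceeds by exact recovery and a three-term split, and takes $T=\Omega(N^3\log N)$.

The closest earlier argument that we know of is by Lai, Li, and Shen \cite[Proposition~2]{LaiBandit}. They view CSM as a bandit algorithm and bound its regret element by element, without any gap. Our comparison step \eqref{compare} is the one they use; it is the usual way to bound the simple regret of an empirically best arm \cite{Bubeck}. Their proposition assumes exact SNR feedback and applies Hoeffding's inequality over the full range of the reward, which is of order $N^2$. The resulting bound on the loss per element becomes useful only when $T$ is of order $N^4\log N$, and it is stated for the regret rather than the SNR boost.

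Our proof rests on two observations. First, the component of the overall channel along the background channel is a sum over the elements, and each summand is, up to a common shift and scale, the very quantity that CSM estimates. A wrong decision therefore costs no more than the estimation errors behind it, and these costs add up by linearity of expectation. Second, the received power has a root mean square of order $N$, so the errors are of order $N/\sqrt T$. The main contributions are as follows:
\begin{itemize}
\item We prove \cite[Theorem~2]{Ren} from two elementary lemmas. The whole argument is in Appendix~\ref{proof:CSM}.
\item We reduce the sample size from $\Omega(N^2(\log N)^3)$ to $CN^2$ with an explicit $C$. The underlying bound is nonasymptotic and allows ties and arbitrarily weak reflected channels.
\item We apply the same lemmas to the enhanced CSM method of \cite{Ren}, including the binary case $K=2$.
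\end{itemize}
The individual ingredients are known. The conditional mean \eqref{mean} is from \cite{Ren}, and the projection \eqref{proj} is from \cite[Proposition~2]{Zhang}. The bound \eqref{fourth} is the fourth-moment case of Khintchine's inequality. Random group sizes are handled as for partitioning estimates in regression \cite[Ch.~4]{Gyorfi}. All of these are proved below.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:blind} states the guarantee for CSM and deduces the theorem of \cite{Ren}. Section~\ref{sec:ECSM} treats the enhanced method, and Section~\ref{sec:conclusion} concludes.

We write $\|\cdot\|$ for the Euclidean norm, $u^*$ for the complex conjugate of $u$, $\E$ for an expectation, and $\hE$ for a sample mean. The symbols $O$, $\Omega$, and $\Theta$ refer to $N\to\infty$, with constants independent of $N$.

\section{System Model}
\label{sec:model}

The model is that of \cite{Ren}. The background channel $h_0$ and the reflected channels $h_1,\ldots,h_N$ are fixed and unknown:
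\begin{equation}
h_n=\beta_ne^{j\alpha_n},\quad 0<\beta_n<1,\quad n=0,\ldots,N.
\end{equation}
Element $n$ applies a phase shift $\theta_n\in\Phi_K=\{\omega,2\omega,\ldots,K\omega\}$, where $\omega=2\pi/K$, $K\ge2$, and angles are taken modulo $2\pi$. Under $\btheta=(\theta_1,\ldots,\theta_N)$, the overall channel is
\begin{equation}
g(\btheta)=h_0+\sum_{n=1}^Nh_ne^{j\theta_n}.
\end{equation}
A symbol $X$ of power $P$ is received as $Y=g(\btheta)X+Z$, with independent noise $Z\sim\mathcal{CN}(0,\sigma^2)$. The objective is the \emph{SNR boost} over the background channel alone,
\begin{equation}
f(\btheta)=|g(\btheta)|^2/\beta_0^2.
\end{equation}

Training consists of $T\ge1$ independent samples
\begin{equation}
Y_t=g(\btheta_t)X_t+Z_t,\quad t=1,\ldots,T,
\end{equation}
where the entries $\theta_{nt}$ of $\btheta_t$ are independent and uniform on $\Phi_K$, and $|X_t|^2=P$. Because the noise is circularly symmetric, the phase of $X_t$ does not affect the distribution of the measured powers, so we take $X_t=\sqrt P$. Expectations are over the training phase shifts and the noise.

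\section{Blind Beamforming}
\label{sec:blind}

Define the total channel magnitude and the average reflection power gain by
\begin{equation}
A=\sum_{n=0}^N\beta_n\quad\text{and}\quad\bar\beta^2=\frac1N\sum_{n=1}^N\beta_n^2.
\end{equation}

\begin{proposition}[Converse]
\label{prop:converse}
Every $\btheta$ satisfies $f(\btheta)\le A^2/\beta_0^2$.
\end{proposition}
\begin{IEEEproof}
By the triangle inequality, $|g(\btheta)|\le A$.
\end{IEEEproof}

\subsection{Closest Point Projection (CPP)}

Let $\Delta_n=\alpha_0-\alpha_n$. Projecting the overall channel onto the direction of $h_0$ gives, for every $\btheta$,
\begin{equation}
\label{proj}
|g(\btheta)|\ge\re\{e^{-j\alpha_0}g(\btheta)\}
=\beta_0+\sum_{n=1}^N\beta_n\cos(\theta_n-\Delta_n).
\end{equation}
The CPP solution takes $\theta^\CPP_n$ to be a point of $\Phi_K$ nearest to $\Delta_n$. This point is within $\pi/K$ of $\Delta_n$, so
\begin{equation}
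\label{CPP}
\beta_0+\sum_{n=1}^N\beta_n\cos(\theta^\CPP_n-\Delta_n)\ge A\cos\frac\pi K.
\end{equation}

\subsection{Conditional Sample Mean (CSM) Method}

Let $\mathcal Q_{nk}=\{t:\theta_{nt}=k\omega\}$. For a real quantity $U$ observed as $U_t$ in sample $t$, put
\begin{equation}
\hE[U\mid\theta_n=k\omega]=\frac1{|\mathcal Q_{nk}|}\sum_{t\in\mathcal Q_{nk}}U_t,
\end{equation}
with the value $0$ if $\mathcal Q_{nk}$ is empty. The CSM method outputs
\begin{equation}
\theta_n^\CSM=\arg\max_{\varphi\in\Phi_K}\hE\big[|Y|^2\mid\theta_n=\varphi\big],
\end{equation}
with ties broken arbitrarily. Our bound is expressed through
\begin{equation}
\label{delta}
\gamma=\frac{\max_{0\le n\le N}\beta_n}{\beta_0}+\frac{\sigma^2}{P\beta_0^2}
\quad\text{and}\quad
\delta=\frac{\sqrt3\,K\gamma N}{\sqrt T}.
\end{equation}

\begin{theorem}
\label{theorem:CSM}
Let $K\ge3$. For any channels and any $T$ such that $\delta\le\cos(\pi/K)$,
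\begin{equation}
\Big(\cos\frac\pi K-\delta\Big)^2\frac{A^2}{\beta_0^2}
\le\E\big[f(\btheta^\CSM)\big]\le\frac{A^2}{\beta_0^2}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{proof:CSM}.
\end{IEEEproof}

The theorem of \cite{Ren} follows at once. We spell out the conditions on the channels that are implicit there; Remark~\ref{remark:conditions} shows that they add no restriction.

\begin{corollary}[Theorem 2 of \cite{Ren}, with fewer samples]
\label{corollary:main}
Fix $K\ge3$, $P$, and $\sigma^2$. Let the channels, which may vary with $N$, satisfy
\begin{equation}
\label{regular}
\beta_0=\Omega(1)\quad\text{and}\quad A=\Theta(N\bar\beta).
\end{equation}
Then there is a constant $C$ such that
\begin{equation}
\label{scaling}
\E\big[f(\btheta^\CSM)\big]=\frac{\bar\beta^2}{\beta_0^2}\cdot\Theta(N^2)
\;\;\text{if}\;\;T\ge CN^2.
\end{equation}
In particular, this order bound holds if $T=\Omega(N^2(\log N)^3)$.
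\end{corollary}
\begin{IEEEproof}
Since every $\beta_n<1$ and $\beta_0=\Omega(1)$, $\gamma$ is at most some constant $\gamma_0$. Take $C=48K^2\gamma_0^2$. Then $\delta\le1/4$, while $\cos(\pi/K)\ge1/2$. By Theorem~\ref{theorem:CSM}, the expected boost lies between $A^2/(16\beta_0^2)$ and $A^2/\beta_0^2$. Now use $A=\Theta(N\bar\beta)$.
\end{IEEEproof}

\begin{remark}
\label{remark:conditions}
The proof in \cite[Appendix~B]{Ren} treats $\epsilon_0=\min_n2\beta_0\beta_n\epsilon_n$ as a positive constant, where $\epsilon_n\le2$ is the gap between the two largest values of $\cos(k\omega-\Delta_n)$. This forces $\epsilon_0/4\le\beta_n<1$ for all $n\ge0$, which implies \eqref{regular}. The conditions \eqref{regular} are strictly weaker, since they do not involve the phases and allow some of the $\beta_n$ to be arbitrarily small.

Neither condition can simply be dropped. CSM is known to fail when the background channel vanishes \cite{LaiAdaptive}. Given the first condition, the proof above yields $\E[f(\btheta^\CSM)]=\Theta(A^2/\beta_0^2)$ for all channels, so the second is \emph{equivalent} to \eqref{scaling}. For example, if $\beta_n=2^{-n-1}$, then $f(\btheta)\le4$ for every $\btheta$, whereas $N^2\bar\beta^2/\beta_0^2\ge N/4$.
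\end{remark}

\begin{remark}
The training symbols may also be i.i.d. with $\E[|X|^2]=P$ and $\E[|X|^4]=\kappa P^2$, independently of the phase shifts and the noise. Applying Lemma~\ref{lemma:moments} given $X$ and then averaging leaves \eqref{mean} unchanged and multiplies the bound \eqref{fourth} by at most $\kappa$. Theorem~\ref{theorem:CSM} thus holds with $\sqrt\kappa\,\delta$ in place of $\delta$. Gaussian symbols have $\kappa=2$.
\end{remark}

\section{Enhanced Conditional Sample Mean Method}
\label{sec:ECSM}

The factor $\cos(\pi/K)$ vanishes at $K=2$. To cover this case, \cite{Ren} introduces the enhanced CSM (ECSM) method, which compares three candidates:
\begin{equation}
\theta''_n=\theta^\CSM_n,\quad
\theta'_n=\theta''_n+\omega\Lambda_n,\quad
\theta'''_n=\theta'_n-\omega.
\end{equation}
Here $\Lambda_n\in\{0,1\}$ is computed from the training data. For $K\ge3$, the rule for $\Lambda_n$ plays no part in our proof. For $K=2$, the receiver also records $\im\{Y_t\}$, and $\Lambda_n=1$ exactly when $\hE[\im\{Y\}\mid\theta_n=\theta''_n]\ge0$.

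Two details are left open in \cite{Ren}, and we fix them as follows. First, each candidate is tested on $L\ge1$ further symbols, and $\btheta^\ECSM$ is the one with the highest average received power. Second, for $K=2$ we assume that phases are measured relative to the background path, so that $\alpha_0=0$. Some such reference is needed: if $\im\{h_0\}>\max_{n\ge1}\beta_n$, all the conditional means of $\im\{Y\}$ are positive and their signs say nothing about the $h_n$. Section~\ref{sec:blind} uses neither convention.

\begin{theorem}
\label{theorem:ECSM}
Under these conventions, for any $K\ge2$,
\begin{equation}
\label{ECSM}
\E\big[|g(\btheta^\ECSM)|\big]\ge\Big(\frac12-2\delta\Big)A-\sqrt{\frac{6\sigma^2}P}.
\end{equation}
Hence, if $K$, $P$, and $\sigma^2$ are fixed, \eqref{regular} holds, and $A\to\infty$, then \eqref{scaling} holds for ECSM with a suitable constant $C$.
\end{theorem}
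\begin{IEEEproof}
See Appendix~\ref{proof:ECSM}.
\end{IEEEproof}

When the $\beta_n$ are bounded away from zero, as in Remark~\ref{remark:conditions}, we have $A=\Theta(N)$. Theorem~\ref{theorem:ECSM} then gives the scaling law of \cite[Theorem~3]{Ren} without the logarithmic factors in $T$.

\section{Conclusion}
\label{sec:conclusion}

The quadratic SNR boost of blind beamforming does not depend on recovering the CPP solution exactly. It is enough that each element loses little on average, and this follows from a fourth moment of the received signal. The resulting proof is elementary, needs no gap between phase shift choices, and lowers the sample size to a constant times $N^2$.

\appendices

\section{Proof of Theorem \ref{theorem:CSM}}
\label{proof:CSM}

Let $(\btheta,Y)$ denote one training sample, and put
\begin{equation}
\label{S}
S=P\sum_{n=0}^N\beta_n^2+\sigma^2\le\gamma P\beta_0A.
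\end{equation}
The inequality holds because $\sum_{n=0}^N\beta_n^2\le A\max_n\beta_n$ and $\beta_0\le A$. Both lemmas below are valid for all $K\ge2$.

\begin{lemma}
\label{lemma:moments}
We have $\E[|Y|^2]=S$ and
\begin{align}
\E\big[|Y|^2\mid\theta_n=\varphi\big]&=S+2P\beta_0\beta_n\cos(\varphi-\Delta_n),\label{mean}\\
\E\big[|Y|^4\big]&\le3S^2.\label{fourth}
\end{align}
\end{lemma}
\begin{IEEEproof}
The signal $Y$ is the constant $\sqrt Ph_0$ plus the independent zero-mean terms $\sqrt Ph_me^{j\theta_m}$, $m=1,\ldots,N$, and $Z$. Their powers add up to $S$. Given $\theta_n=\varphi$, the constant becomes $\sqrt P(h_0+h_ne^{j\varphi})$, and expanding its squared modulus gives \eqref{mean}.

For \eqref{fourth}, note that each summand $V$ satisfies $\E|V|^4\le3(\E|V|^2)^2$: the ratio $\E|V|^4/(\E|V|^2)^2$ is $1$ for constant modulus and $2$ for $Z$. We start from the constant and add the other terms one at a time. Suppose the partial sum $W$ satisfies the same inequality, and let $V$ be the next term. Square the identity $|W+V|^2=|W|^2+|V|^2+2\re\{W^*V\}$. The terms linear in $\re\{W^*V\}$ have mean zero, since $V$ is independent of $W$ and $\E[V]=\E[|V|^2V]=0$. As $|\re\{W^*V\}|\le|W||V|$, we get
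\begin{align*}
\E|W+V|^4&\le\E|W|^4+6\,\E|W|^2\,\E|V|^2+\E|V|^4\\
&\le3\big(\E|W|^2+\E|V|^2\big)^2=3\big(\E|W+V|^2\big)^2.
\end{align*}
Induction gives \eqref{fourth}.
\end{IEEEproof}

\begin{lemma}
\label{lemma:error}
Let $U$ be a real function of $Y$ with $\E[U^2]<\infty$, and let $\be_n\in\mathbb R^K$ have the entries
\begin{equation*}
e_{nk}=\hE[U\mid\theta_n=k\omega]-\E[U\mid\theta_n=k\omega].
\end{equation*}
Then $\E\|\be_n\|\le K\sqrt{2\,\E[U^2]/T}$.
\end{lemma}
\begin{IEEEproof}
Let $M_k=\E[U^2\mid\theta_n=k\omega]$ and $m=|\mathcal Q_{nk}|$. Given $\theta_{n1},\ldots,\theta_{nT}$, the $U_t$ with $t\in\mathcal Q_{nk}$ are i.i.d. with the law of $U$ given $\theta_n=k\omega$. The conditional mean of $e_{nk}^2$ is therefore at most $M_k/m$ if $m\ge1$, and at most $M_k$ if $m=0$. In both cases it is at most $2M_k/(m+1)$. Since $m$ is binomial with parameters $T$ and $1/K$,
\begin{equation*}
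\E\Big[\frac1{m+1}\Big]=\int_0^1\E[x^m]\,dx
=\int_0^1\Big(1-\frac{1-x}K\Big)^Tdx\le\frac K{T+1}.
\end{equation*}
Summing over $k$ and using $\sum_kM_k=K\,\E[U^2]$ gives $\E\|\be_n\|^2\le2K^2\E[U^2]/T$. Jensen's inequality finishes the proof.
\end{IEEEproof}

We now prove the theorem. Take $U=|Y|^2$, so that the two lemmas give $\E\|\be_n\|\le\sqrt6\,KS/\sqrt T$. The sample mean at $\theta_n^\CSM$ is at least the sample mean at $\theta_n^\CPP$. The true conditional mean at $\theta_n^\CSM$ can thus fall short of that at $\theta_n^\CPP$ only by a difference of two entries of $\be_n$, which is at most $\sqrt2\|\be_n\|$. By \eqref{mean}, this says
\begin{equation}
\label{compare}
\beta_n\cos(\theta_n^\CSM-\Delta_n)\ge\beta_n\cos(\theta_n^\CPP-\Delta_n)-\frac{\|\be_n\|}{\sqrt2P\beta_0}.
\end{equation}
By \eqref{S}, the last terms have an expected sum of at most $\sqrt3\,KNS/(P\beta_0\sqrt T)\le\delta A$. Substituting \eqref{compare} into \eqref{proj} and taking expectations yields
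\begin{equation}
\label{sum}
\E|g(\btheta^\CSM)|\ge\beta_0+\sum_{n=1}^N\beta_n\cos(\theta_n^\CPP-\Delta_n)-\delta A.
\end{equation}
By \eqref{CPP}, the right side is at least $(\cos(\pi/K)-\delta)A\ge0$. The lower bound follows from $\E[|g|^2]\ge(\E|g|)^2$, and the upper bound is Proposition~\ref{prop:converse}.\hfill$\blacksquare$

\section{Proof of Theorem \ref{theorem:ECSM}}
\label{proof:ECSM}

Let $G$ be the largest value of $|g|$ among the three candidates. We first show that
\begin{equation}
\label{G}
\E[G]\ge(1/2-2\delta)A.
\end{equation}
For $K\ge3$, this follows from \eqref{sum} and \eqref{CPP}, since $\btheta''=\btheta^\CSM$.

For $K=2$, write $h_n=a_n+jb_n$ and recall that $\alpha_0=0$. Inequality \eqref{sum}, which was derived for all $K\ge2$, reads
\begin{equation}
\label{real}
\E|g(\btheta'')|\ge\beta_0+\sum_{n=1}^N|a_n|-\delta A.
\end{equation}
Now let $\be_n$ be the error vector of Lemma~\ref{lemma:error} for $U=\im\{Y\}$. Here $\E[U^2]\le S$ and $\E[U\mid\theta_n=\varphi]=\sqrt P\,\im\{h_ne^{j\varphi}\}=\pm\sqrt P|b_n|$. The candidate $\btheta'''$ keeps $\theta''_n$ if the estimate of this mean at $\theta''_n$ is nonnegative, and flips it otherwise. Hence $\im\{h_ne^{j\theta'''_n}\}=|b_n|$ unless the sign was misjudged, in which case $\|\be_n\|\ge\sqrt P|b_n|$. Either way,
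\begin{equation*}
\im\{h_ne^{j\theta'''_n}\}\ge|b_n|-2\|\be_n\|/\sqrt P.
\end{equation*}
Since $S\ge P\beta_0^2$, \eqref{S} gives $\sqrt{S/P}\le S/(P\beta_0)\le\gamma A$. Summing over $n$ and using $|g|\ge\im\{g\}$ and Lemma~\ref{lemma:error}, we obtain
\begin{align}
\E|g(\btheta''')|&\ge\sum_{n=1}^N|b_n|-2KN\sqrt{\frac{2S}{PT}}\notag\\
&\ge\sum_{n=1}^N|b_n|-2\delta A.\label{imag}
\end{align}
Averaging \eqref{real} and \eqref{imag}, with $|a_n|+|b_n|\ge\beta_n$, proves \eqref{G}.

It remains to account for the final test. For candidate $i$, let $\zeta_i$ be the root mean square of its $L$ noise samples, so that $\E[\zeta_i^2]=\sigma^2$. By the triangle inequality in $\mathbb C^L$, the root mean square of its received samples is within $\zeta_i$ of its value of $\sqrt P|g|$. The comparison used for \eqref{compare} then gives
\begin{equation*}
|g(\btheta^\ECSM)|\ge G-\sqrt{2(\zeta_1^2+\zeta_2^2+\zeta_3^2)/P}.
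\end{equation*}
The last term has mean at most $\sqrt{6\sigma^2/P}$, which proves \eqref{ECSM}.

Finally, take $C=192K^2\gamma_0^2$, with $\gamma_0$ as in the proof of Corollary~\ref{corollary:main}. Then $\delta\le1/8$, and the right side of \eqref{ECSM} is at least $A/5$ once $A$ is large. Jensen's inequality, Proposition~\ref{prop:converse}, and $A=\Theta(N\bar\beta)$ give \eqref{scaling} for ECSM.\hfill$\blacksquare$

\end{document}
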